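# Two Sample Testing via Maximum Mean Discrepancy: Necessary and Sufficient Conditions for the Normal Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sample maximum mean discrepancy (MMD), studentized with the pooled sample, is known to be asymptotically standard normal under the null when the sample sizes are comparable and the kernel satisfies a Lyapunov condition and a spectral condition. We replace these by a necessary and sufficient condition. The kernel, the distribution and the dimension may vary arbitrarily, the ratio of the sample sizes is unrestricted, and no moment is assumed to exist. The condition is equivalent to normality together with ratio consistency of the variance estimate. It is equivalent to normality of the permutation distribution when the ratio stays away from one, and to normality alone when the ratio stays above $2+\sqrt3$. For equal sample sizes it is not necessary, and we identify the condition that replaces it. As applications, we show that uniformly integrable third moments suffice for weakly dependent high-dimensional data, which is sharp, and that the energy statistic of Cauchy data is asymptotically normal in every fixed dimension.

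## 1 Introduction

Given independent iid samples $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ in $\mathbb R^p$, the two sample problem asks whether they share one distribution. MMD [Gretton et al. (2012)] and its special case, the energy distance [Székely and Rizzo (2004)], are standard tools for this problem. For a fixed square-integrable kernel their null limit is a weighted sum of chi-squares; see Wei et al. (2025) for unequal sample sizes and Liu et al. (2026) for rates for degenerate U-statistics. Critical values are therefore usually found by permutation.

In high dimension a normal limit can appear, as studied by Zhu and Shao (2021), Chakraborty and Zhang (2021), Yan and Zhang (2023) and Huang et al. (2023). Our starting point is the central limit theorem (CLT) of Gao and Shao (2023) for a studentized MMD $T$ with a general kernel $k$. Let $d$ be the doubly centered kernel and $V=\mathbb Ed^2$, and let $Z_1,Z_2,\dots$ be iid from the common null distribution. They prove $T\to^d\mathcal N(0,1)$ when $N=n+m$ satisfies $n/N\to\rho\in(0,1)$, $\mathbb Ek^4<\infty$ and, for some $0<\tau\le1$,
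$$
\frac{\mathbb E|k-\mathbb Ek|^{2+2\tau}}{N^\tau V^{1+\tau}}\to0,\qquad
\frac{\mathbb E\,d(Z_1,Z_2)d(Z_2,Z_3)d(Z_3,Z_4)d(Z_4,Z_1)}{V^2}\to0. \tag{1}
$$
Sufficient conditions of this type go back to Hall (1984), Jammalamadaka and Janson (1986) and de Jong (1987).

We look for the exact condition. The statistic is self-normalized, so it makes sense when neither $d$ nor $V$ exists. For self-normalized sums the corresponding question was answered by Giné, Götze and Mason (1997), with triangular arrays treated by Mason (2005) and Li et al. (2026). We know of no such result for the studentized MMD. Our main contribution is a characterization without moment assumptions (Theorems 2 and 3). We also obtain a sharp moment threshold in high dimension and a tail criterion in fixed dimension (Propositions 6 and 7).

The closest converse is due to Bhattacharya et al. (2022), who treat quadratic forms with a deterministic $\{0,1\}$ matrix. They show that normality is governed by the spectrum in general and by four-cycles for Rademacher variables. We meet the same dichotomy and borrow their idea of separating the large rows. Our matrix, however, is random and signed, and one entry may carry a fixed share of its norm. For Rademacher chaos in general, a fourth moment condition alone does not give normality [Döbler and Krokowski (2019)]. Our threshold $2+\sqrt3$ is where the sample labels have kurtosis three, as in the zero-skewness theorem of Nourdin et al. (2016). Le Minh (2026) proves a converse for exchangeable arrays under a compactness assumption. The main new tools here are a deletion inequality for influential observations (Lemma 12) and a pilot-sample argument that recovers a population kernel from the observed matrix.

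Section 2 defines the statistic, Section 3 states the results, and Section 4 discusses what remains open. Appendix A proves the main results using the lemmas of Appendix B.

Throughout, $n\le m$, $n\to\infty$ and $\rho=n/N$. All other objects may depend on the suppressed index of the sequence. We write $(x)_s=x(x-1)\cdots(x-s+1)$, and $c,C$ are positive constants that may change. Unless stated otherwise, matrices are symmetric with zero diagonal. For such a matrix $B$, put $\|B\|^2=\sum_{i<j}b_{ij}^2$ and $r_i(B)=\sum_jb_{ij}^2$. Let $C_4(B)$ be the sum, over four-cycles on distinct indices, of the product of the four entries. Operator norms are denoted by $\|\cdot\|_{op}$.

## 2 Maximum Mean Discrepancy and Its Properties

### 2.1 The Studentized Statistic

We work under the null. The pooled sample $\mathbf Z=(Z_1,\dots,Z_N)$ is iid with law $P$, and its first $n$ points are the $X_i$. The kernel $k$ is any measurable symmetric real function. The sample MMD is
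$$
\mathcal E=\frac2{nm}\sum_{i,j}k(X_i,Y_j)-\binom n2^{-1}\sum_{i<j}k(X_i,X_j)-\binom m2^{-1}\sum_{i<j}k(Y_i,Y_j).
$$

Call a matrix *additive* if its off-diagonal entries have the form $\phi_i+\phi_j$. The $\mathcal U$-centering $\tilde B$ of an $M\times M$ matrix $B$ [Székely and Rizzo (2014)] is its projection onto the orthogonal complement of the additive matrices. This complement consists of the matrices with zero row sums. The map $\phi\mapsto(\phi_i+\phi_j)_{i<j}$ has Gram matrix $(M-2)I+\mathbf 1\mathbf 1^\top$, so
$$
\|B-\tilde B\|^2\le\frac{|B\mathbf 1|^2}{M-2}\le\frac M{M-2}\|B\|_{op}^2. \tag{2}
$$

Let $\mathbf K=(k(Z_i,Z_j))_{i\ne j}$ and $W=\|\tilde{\mathbf K}\|^2$. Define
$$
\hat V=\frac{2W}{N(N-3)},\qquad T=\frac{\mathcal E}{\sqrt{c_{n,m}\hat V}},\qquad c_{n,m}=\frac2{(n)_2}+\frac4{nm}+\frac2{(m)_2}.
$$
This is the statistic of Gao and Shao (2023): their bias correction exactly cancels the contribution of the diagonal of the kernel. Put $A=(a_{ij})=-\tilde{\mathbf K}/\sqrt W$ and $r_i=r_i(A)$. When $W=0$, set $A=0$ and $T=0$.

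### 2.2 Distributional Properties Given the Pooled Sample

Let $T^*$ be the statistic recomputed after a uniformly random permutation of $\mathbf Z$, so that $T^*=^dT$. Let $\eta_i$ be iid Bernoulli$(\rho)$, independent of $\mathbf Z$, and set
$$
\xi_i=\frac{\eta_i-\rho}{\sqrt{\rho(1-\rho)}},\qquad Q(B)=\sum_{i<j}b_{ij}\xi_i\xi_j .
$$

**Proposition 1.** *We have $T=\gamma\sum_{i<j\le n}a_{ij}$ with $\gamma^2=(N)_4/\{(n)_2(m)_2\}$. There is a coupling under which $\mathbb E[(T^*-Q(A))^2\mid\mathbf Z]\to0$ uniformly in $\mathbf Z$.*

## 3 Asymptotic Theory

### 3.1 Necessary and Sufficient Conditions

We consider the following properties.

* **(N)** Normality: $T\to^d\mathcal N(0,1)$.
* **(P)** Normality of the permutation distribution: $\sup_x|\mathbb P(T^*\le x\mid\mathbf Z)-\Phi(x)|\to^p0$.
* **(R)** Ratio consistency: $\hat V/b\to^p1$ for some sequence of constants $b>0$.
* **(M)** No dominant pair: $\max_{i,j}|a_{ij}|\to^p0$.

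Clearly (P) implies (N). The criterion has a population form and a sample form.

**Assumption 1.** There are a measurable $f$ and a symmetric $h\in L^2(P^2)$, with $\sigma^2=\mathbb Eh^2>0$ and $v(x)=\mathbb Eh(x,Z_1)^2$, such that:

1. with probability tending to one, $k(Z_i,Z_j)=f(Z_i)+f(Z_j)+h(Z_i,Z_j)$ for all $i<j\le N$;
2. for every $\epsilon>0$, $\ \mathbb E[h^2;|h|>\epsilon n\sigma]+\mathbb E[v;v>\epsilon n\sigma^2]=o(\sigma^2)$;
3. the integral operator of $h$ on $L^2(P)$ satisfies $\|h\|_{op}=o(\sigma)$.

Part 1 allows $k$ to be changed on a set that the sample does not visit, and $f$ need not be integrable. Part 3 is equivalent to $\operatorname{tr}h^4=o(\sigma^4)$, because $\|h\|_{op}^4\le\operatorname{tr}h^4\le\|h\|_{op}^2\sigma^2$. When $n\asymp N$, condition (1) gives Assumption 1 with $h=d$, by the Markov and Jensen inequalities.

The sample form is the following.

* **(S)** $\mathbb P(W>0)\to1$ and, for every $\epsilon>0$,
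$$
\|A\|_{op}+\sum_{i<j}a_{ij}^2\,\mathbb I\{|a_{ij}|>\epsilon\rho\}+\sum_ir_i\,\mathbb I\{r_i>\epsilon\rho\}\to^p0 .
$$

If $\rho$ is bounded away from zero, the two sums can be dropped, since $|a_{ij}|\le\sqrt{r_i}\le\|A\|_{op}$.

**Theorem 2.** *Let the kernels and distributions be arbitrary, and let $m\ge n\to\infty$.*

*(i) Assumption 1, (S), and the pair (N) and (R) are equivalent. They imply (P) and $\hat V/\sigma^2\to^p1$.*

*(ii) If $\liminf m/n>1$, they are also equivalent to (P), and to the pair (N) and (M).*

*(iii) If $\liminf m/n>2+\sqrt3$, they are also equivalent to (N) alone.*

Balanced designs behave differently.

**Theorem 3.** *Let $m/n\to1$. The following are equivalent:*

*(a) (P);*

*(b) (N) and (M);*

*(c) $\mathbb P(W>0)\to1$, (M), and $C_4(A)\to^p0$.*

*These conditions do not imply Assumption 1.*

The hypotheses in (1) do not involve the limiting proportion $\rho$, and neither does the conclusion. Applying Theorem 2(i), and then Theorem 2(iii) with $m/n\to4$, gives the weakest condition with this feature.

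**Corollary 4.** *Given sequences of kernels, laws and total sizes $N$, property (N) holds for every split with $n/N\to\rho\in(0,1)$ if and only if $\mathbb P(W>0)\to1$ and $\|A\|_{op}\to^p0$. This is in turn equivalent to Assumption 1 with $N$ in place of $n$.*

When a usable variance exists, the spectral condition can be tested on the given kernel.

**Proposition 5.** *Suppose that $h$ satisfies parts 1 and 2 of Assumption 1 and that $\mathbb Eh(x,Z_1)=0$ for almost every $x$. Then (N) holds if and only if $\|h\|_{op}=o(\sigma)$.*

### 3.2 Illustrative Examples

**Example 1.** Let $p\to\infty$, $k(x,y)=|x-y|^2$ and $Z=G+\delta\sqrt{Np}\,\vartheta$. Here $G\sim\mathcal N(0,I_p)$, $\delta\sim$ Bernoulli$(1/N)$, and $\vartheta$ is uniform on $\{\pm e_1,\dots,\pm e_p\}$, all independent. Then condition (c) of Theorem 3 holds and (R) fails. Thus (P) holds when $m=n$, whereas (P) fails when $m=2n$ and (N) fails when $m=4n$. Adding a sufficiently small multiple of $|x-y|$ makes the kernel of strong negative type without changing these conclusions.

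Next we take the weakly dependent model of Gao and Shao (2023). Their result for this model also gives a rate, and it uses 128 moments and comparable sample sizes. We call a vector $\alpha$-dependent if $(z_i)_{i\le j}$ is independent of $(z_i)_{i>j+\alpha}$ for every $j$.

**Proposition 6.** *Let $Z$ be $\alpha$-dependent with $1\le\alpha=o(p)$. Suppose that its covariance matrix satisfies $\operatorname{tr}\Sigma\ge cp$ and $\|\Sigma\|_F^2\ge c\alpha p$, and that the variables $|z_j-\mathbb Ez_j|^3$ are uniformly integrable over $j$ and $p$. Let $k$ be the Euclidean distance, or minus a Gaussian or Laplacian kernel with bandwidth of exact order $\sqrt p$. Then Assumption 1 holds whenever $n,m\to\infty$.*

*If the third moments are merely bounded, (N) can fail, even for iid coordinates.*

A growing dimension is not needed for a normal limit.

**Proposition 7.** *Fix $p$ and $P$, let $k(x,y)=|x-y|$, and let $N$ run through all large integers with $\rho$ bounded away from zero. Then (P) holds if and only if*
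$$
\Lambda(t)=\mathbb E\min(|Z_1|,|Z_2|,t)^2
$$
*is unbounded and slowly varying. In that case Assumption 1 holds.*

For a Cauchy law in any dimension, $\Lambda(t)$ is asymptotic to a multiple of $\log t$. The test with normal critical values is then asymptotically valid, although $\mathbb E|Z_1-Z_2|=\infty$.

## 4 Discussion

We have characterized normality of the permutation distribution for all designs with $n\to\infty$. Unconditional normality is characterized with no side condition when $\liminf m/n>2+\sqrt3$, and under (M) otherwise. The implication from (S) to (P) uses only exchangeability. It therefore also covers bandwidths that are symmetric functions of the pooled sample, such as the median heuristic.

One case is not settled. When $m/n$ has a limit in $[1,2+\sqrt3]$, we do not know whether (N) can hold while (M) fails. That would require non-normal permutation distributions to average to a normal law. We have also not studied rates of convergence.

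## Appendix A. Proofs of Main Results

By Proposition 1, (N) is equivalent to $Q(A)\to^d\mathcal N(0,1)$. Likewise (P) is equivalent to the same convergence conditionally on $\mathbf Z$, in probability. Either one forces $\mathbb P(W>0)\to1$. When proving a convergence statement we may pass to subsequences and assume $\rho\to\rho_0\in[0,1/2]$.

Put
$$
u=(\mathbb E\xi_1^3)^2=\mathbb E\xi_1^4-1=\frac{(m-n)^2}{nm},\qquad \kappa(B)=\mathbb EQ(B)^4-3\|B\|^4 ,
$$
where $B$ is held fixed in the last expectation. Note that $u>2$ exactly when $m/n>2+\sqrt3$. Define
$$
\lambda_\epsilon(B)^2=\sum_{i<j}(|b_{ij}|-\epsilon\rho)_+^2+\sum_i\big(\sqrt{r_i(B)}-\sqrt{\epsilon\rho}\big)_+^2 .
$$
The function $\lambda_\epsilon$ is $\sqrt3$-Lipschitz for $\|\cdot\|$. Call $B$ *diffuse* if $\|B\|_{op}\to^p0$ and $\lambda_\epsilon(B)\to^p0$ for every $\epsilon>0$. Since
$$
(x-c)_+^2\le x^2\mathbb I\{x>c\}\quad\text{and}\quad x^2\mathbb I\{x>2c\}\le4(x-c)_+^2,
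$$
the display in (S) says that $A$ is diffuse. This property is preserved by restriction to a subset of indices, by $O_p(1)$ factors, and by perturbations of norm $o_p(1)$.

### A.1 Proof of Proposition 1

Additive matrices do not affect $\mathcal E$, so we may replace $\mathbf K$ by $\tilde{\mathbf K}$. Let $s$ be the sum of its entries over pairs in the first sample. The row sums vanish, so the sum over the second sample is $s$ and the cross sum is $-2s$. Hence $\mathcal E=-c_{n,m}s$. The formula for $T$ follows from $c_{n,m}=2(N-1)(N-2)/\{(n)_2(m)_2\}$.

Condition on $\mathbf Z$ with $W>0$, and put $S_I=\sum_{i<j\in I}a_{ij}$. The sums of $a_ea_{e'}$ over ordered pairs of edges that are equal, adjacent and disjoint are $1$, $-2$ and $1$. For a uniform $l$-set $I$ this gives $\mathbb ES_I^2=(l)_2(N-l)_2/(N)_4$.

Let $J=\{i:\eta_i=1\}$, so that $Q(A)=S_J/\{\rho(1-\rho)\}$. As in Hájek (1960), obtain a uniform $n$-set $I$ by randomly enlarging or shrinking $J$, and take $T^*=\gamma S_I$. Conditioning on the larger of the two sets gives, with $l=|J|$,
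$$
\mathbb E[S_IS_J\mid l]=(l\wedge n)_2\,(N-l\vee n)_2/(N)_4 .
$$
Now $l/n\to^p1$, $(N-l)/m\to^p1$ and $\gamma\rho(1-\rho)\to1$. So $\mathbb ET^*Q(A)\to1$, at a rate that does not depend on $A$. Both variables have second moment one. ∎

### A.2 Proof that (S) implies (P)

Let $\epsilon\to0$ so slowly that the display in (S) still holds. Obtain $A'$ by setting to zero the entries with $|a_{ij}|>\epsilon\rho$ and the rows and columns with $r_i>\epsilon\rho$. Then $\|A-A'\|\to^p0$, and $\kappa(A')\to^p0$ by Lemma 9(ii).

Theorem 2.1 of de Jong (1987) concerns a sum $\sum_{i<j}w_{ij}$ of functions of pairs of independent variables, each with conditional mean zero given either argument. It gives a standard normal limit if the variance tends to $1$, the fourth moment tends to $3$, and $\max_i\sum_j\mathbb Ew_{ij}^2\to0$. Apply it to $Q(A')$ conditionally on $\mathbf Z$. ∎

### A.3 Equivalence of Assumption 1 and (S), and proof of Proposition 5

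For $H=(h(Z_i,Z_j))_{i\ne j\le M}$, separating the closed walks on four distinct indices gives
$$
(M)_4\operatorname{tr}h^4\le\mathbb E\operatorname{tr}H^4\le(M)_4\operatorname{tr}h^4+2\,\mathbb E\sum_ir_i(H)^2. \tag{3}
$$

**Assumption 1 implies (S) and (R).** Rescale so that $\binom N2\sigma^2=1$. Then $n\sigma\asymp\rho$ and $n\sigma^2\asymp\rho/N$. Let
$$
h'(x,y)=h(x,y)\,\mathbb I\{|h(x,y)|\le\epsilon\rho,\ Nv(x)\le\epsilon\rho,\ Nv(y)\le\epsilon\rho\},
$$
with sample matrix $H'$. By part 2, $\mathbb E\|H-H'\|^2\to0$ if $\epsilon\to0$ slowly enough. Lemma 8 gives $\|H'\|\to^p1$. Also
$$
\mathbb E\sum_ir_i(H')^2\le2\epsilon^2\rho^2+2\epsilon\rho=o(\rho),
$$
so $\lambda_\delta(H')\to^p0$ for each fixed $\delta$.

Part 3 gives $\|h'\|_{op}=o(\sigma)$, and then (3) gives $\|H'\|_{op}\to^p0$. Thus $H$ is diffuse, and $\|H-\tilde H\|\to^p0$ by (2). By part 1, $\tilde{\mathbf K}=\tilde H$ with probability tending to one. Hence $W\to^p1$, which is $\hat V/\sigma^2\to^p1$, and $\|A+H\|\to^p0$.

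**(S) implies Assumption 1.** Let $M=\lfloor N/2\rfloor$, and let $I_1,I_2$ be fixed disjoint index sets of size $M$. Subscripts on $A$ denote restriction.

For a uniform $M$-set $I$ and given $A\neq0$, the variable $\|A_I\|^2$ has mean tending to $1/4$. Its variance is at most $\sum r_i^2\le2\|A\|_{op}^2$, because disjoint edges are negatively correlated. By exchangeability, $\|A_{I_s}\|^2\to^p1/4$ for $s=1,2$.

Use $I_1$ as a pilot sample. Let $b^2$ be the value of $W$ computed from it, and put
$$
f(x)=\frac1M\sum_{j\in I_1}k(x,Z_j)-\frac1{(M)_2}\sum_{j<l\in I_1}k(Z_j,Z_l),\qquad h_0(x,y)=\frac{k(x,y)-f(x)-f(y)}b .
$$
By (2), $b^2/W\to^p1/4$. Write $k(Z_i,Z_j)=\phi_i+\phi_j-\sqrt W a_{ij}$. For $i\in I_2$,
$$
f(Z_i)-\phi_i=-\sqrt W\Big\{\frac{(A\mathbf 1_{I_1})_i}M-\frac{\mathbf 1_{I_1}^\top A\mathbf 1_{I_1}}{2(M)_2}\Big\}.
$$
This vector has length at most $2\sqrt{W/M}\,\|A\|_{op}$. The matrix $H_0$ of $h_0$ on $I_2$ therefore differs from $-2A_{I_2}$ by $o_p(1)$ in norm. So $H_0$ is diffuse and $\|H_0\|\to^p1$. By Fubini's theorem we can fix pilot values, with $b>0$, for which these two statements still hold. Now $f$, $b$ and $h_0$ are deterministic.

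Let $\bar h=h_0\mathbb I\{|h_0|\le1\}$ and $\mathcal B=\{x:\mathbb E\bar h(x,Z_1)^2>32/M\}$. Split $I_2$ into two nearly equal halves, and suppose that a point of the first half lies in $\mathcal B$. Given the first half, the sum of $\bar h^2$ between that point and the second half has mean at least $8$ and variance at most its mean. It therefore exceeds $1$ with probability at least $1/2$, and then $\|H_0\|_{op}\ge1$. It follows that $MP(\mathcal B)\to0$.

Put $h=\bar h\,\mathbb I_{\mathcal B^c\times\mathcal B^c}$. Its matrix $H$ on $I_2$ equals $H_0$ with probability tending to one. All pairs of the full sample are covered by a bounded number of $M$-sets, so part 1 holds for $f$ and $bh$.

Lemma 8 gives $\operatorname{Var}\|H\|^2\le65\,\mathbb E\|H\|^2$. Since $\|H\|\to^p1$, the mean of $\|H\|^2$ is bounded. By Lemma 8 again, so are all its moments. Uniform integrability now yields
$$
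\tbinom M2\mathbb Eh^2\to1,\qquad\mathbb E\operatorname{tr}H^4\to0,\qquad\mathbb E\lambda_\epsilon(H)^2\to0 .
$$
Part 3 follows from (3). The function $r\mapsto(\sqrt r-\sqrt{\epsilon\rho})_+^2$ is convex, so Jensen's inequality gives
$$
\mathbb E\lambda_\epsilon(H)^2\ge\tbinom M2\mathbb E(|h|-\epsilon\rho)_+^2+M\,\mathbb E\big(\sqrt{(M-1)v}-\sqrt{\epsilon\rho}\big)_+^2 .
$$
This proves part 2. Parts 2 and 3 are unchanged when $h$ is multiplied by $b$. ∎

**Proof of Proposition 5.** Sufficiency follows from Theorem 2(i). For necessity, use the normalization and truncation at the start of this subsection. The conclusion $\|H\|\to^p1$ did not need part 3. Degeneracy gives $\mathbb E|H\mathbf 1|^2=2$, so (2) gives $\|A+H\|\to^p0$ and (R). If (N) holds, Theorem 2(i) gives $\operatorname{tr}H'^4\to^p0$. By Lemma 8 this also holds in mean, and (3) gives $\|h\|_{op}=o(\sigma)$. ∎

### A.4 Proof that (N) implies (S) when $\liminf m/n>2+\sqrt3$

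If $\rho_0>0$, Lemma 9(iv) bounds $\mathbb EQ(A)^8$. Hence $\mathbb E\kappa(A)\to0$, and Lemma 9(iii) gives (S).

Assume now that $\rho\to0$, and write $Q=Q(A)$. Since $\mathbb EQ^2\le1$ and the limit has variance one, $Q^2$ is uniformly integrable. So $\mathbb E\varphi(Q)\to\mathbb E\varphi(G)$ for every continuous $\varphi$ of at most quadratic growth, where $G$ is standard normal.

*Step 1: very large rows and entries.* For $L\ge1$, obtain $A^L$ by setting to zero the rows and columns with $r_i>L\rho$ and the entries with $|a_{ij}|>L\rho$. Using $\mathbb E|\xi_i|\le2\sqrt\rho$,
$$
\mathbb E\big[|Q-Q(A^L)|\,\big|\,A\big]\le2\sqrt\rho\sum_{r_i>L\rho}\sqrt{r_i}+4\rho\sum_{i<j:\,|a_{ij}|>L\rho}|a_{ij}|\le\frac8{\sqrt L}.
$$
The test function $x^2\wedge t^2$ gives $\liminf\mathbb E\|A^L\|^2\ge\mathbb E(G^2\wedge t^2)-16t/\sqrt L$. Therefore
$$
\omega(L):=\limsup\mathbb E\|A-A^L\|^2\to0\qquad(L\to\infty). \tag{4}
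$$

*Step 2: the remaining large entries.* We claim that $\sum_{i<j} a_{ij}^2\mathbb I\{|a_{ij}|>\epsilon\rho\}\to^p0$ for every $\epsilon>0$.

Suppose not. By (4), along a subsequence there are constants $L,c$, a fixed sign, and an event $F$ determined by $A$, with $\mathbb P(F)\ge c$, on which the following holds. The set $\mathcal G$ of edges where $A^L$ has that sign and modulus above $\epsilon\rho$ satisfies $\sum_{e\in\mathcal G}a_e^2\ge c$. Then $\mu:=\rho^2|\mathcal G|\ge c/L^2$, and the degrees of $\mathcal G$ are at most $L/(\epsilon^2\rho)$.

Fix $s\ge2$ and put $K=2s-1$. On $F$, draw $e_1,\dots,e_K$ independently and uniformly from $\mathcal G$, conditioned to be disjoint. The conditioning event has probability $1-O(\rho)$. Write $\eta_e$ for the product of the labels at the two ends of $e$. For $j\le K$, let $Y_j$ be the average of $\prod_{l\le j}\rho^{-2}\eta_{e_l}$ over this draw, and let $Y_j=0$ off $F$.

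Then $\mathbb EY_j\le1$ and, eventually, $Y_j\le2(\sum_{e\in\mathcal G}\eta_e/\mu)^j$. Lemma 8 gives $\|Y_j\|_2\le(CK^2)^K$, with $C$ independent of $K$. For every $t>0$,
$$
|\mathbb EQY_j|\le t+\|(|Q|-t)_+\|_2\,\|Y_j\|_2 ,
$$
and $\limsup\|(|Q|-t)_+\|_2\le Ce^{-t/4\cdot t}$. Choosing $t$ of order $\sqrt{K\log K}$ gives
$$
\limsup|\mathbb EQY_j|\le C\sqrt{K\log K}. \tag{5}
$$

On the other hand, multiplying by $\prod_{l\le j}\rho^{-2}\eta_{e_l}$ amounts to setting $2j$ labels equal to one. The edges are exchangeable, so
$$
\mathbb EQY_j=j\alpha+\tbinom j2\beta,\qquad\alpha=\frac{1-\rho}\rho\,\mathbb E[a_{e_1};F],
$$
where $\beta$ does not depend on $j$ and $|\alpha|\ge c\epsilon/2$. Consequently
$$
\alpha=\frac2s\,\mathbb EQY_s-\frac1K\,\mathbb EQY_K .
$$
This contradicts (5) for large $K$.

*Step 3: the fourth moment.* By Step 2 we can let $\epsilon\to0$ slowly and set to zero the entries of modulus above $\epsilon\rho$. This gives $A'$ with $\mathbb E\|A-A'\|^2\to0$. Obtain $B$ from $A'$ by setting to zero the rows and columns with $r_i>L\rho$. Then $Q(B)$ is the conditional expectation of $Q(A')$ given $A$ and the retained labels.

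Apply Jensen's inequality to the convex function that equals $x^4$ on $[-t,t]$ and is continued by its tangents. Since $\mathbb EQ(B)^8\le C(L)$ by Lemma 9(iv), letting $t\to\infty$ gives $\limsup\mathbb EQ(B)^4\le3$. Also $\liminf\mathbb E\|B\|^4\ge(1-\omega(L))^2$. Hence $\limsup\mathbb E\kappa(B)\le6\omega(L)$, and Lemma 9(iii) gives
$$
\limsup\mathbb E\Big[\rho^{-1}\sum_ir_i(B)^2+\operatorname{tr}B^4\Big]\le C\omega(L),
$$
with $C$ independent of $L$. Finally $\limsup\mathbb E\|A-B\|^2\le\omega(L)$. Letting $L\to\infty$ shows that $A$ is diffuse. ∎

### A.5 Consequences of (R) and of (P)

For a sample $z$ of any size, write $W(z)$ and $A(z)$ for the quantities of Section 2.1. Call $i$ *$\delta$-heavy* in $z$ if $r_i(A(z))\ge\delta$. Write $\mathbf Z^{(s)}=(Z_1,\dots,Z_{N-s})$.

Under (R) or (P) we have $\mathbb P(W>0)\to1$. Since $\mathbb Er_i\le2/N$, Lemma 12(i) gives, for fixed $s$,
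$$
W(\mathbf Z^{(s)})/W\to^p1,\qquad\|A(\mathbf Z^{(s)})-A\|\to^p0, \tag{6}
$$
where the smaller matrix is padded with zeros.

**(R) implies $\max_ir_i\to^p0$.** Let $W/b'\to^p1$. By (6), the event $E=\{W(z)\le(1-\delta/2)b'\}$ has vanishing probability for samples of size $N-1$. If $W\le(1+\delta/2)b'$, deleting a $\delta$-heavy point leads into $E$. Lemma 12(ii) shows that the probability of having such a point tends to zero.

**(P) implies (M) when $\rho_0>0$.** Let $\Delta(z)$ be the bounded Lipschitz distance between the law of $Q(A(z))$ and $\mathcal N(0,1)$. By (6), $\Delta(\mathbf Z^{(s)})\to^p0$ for every fixed $s$. Repeated use of Lemma 12(ii) then gives the following for fixed $\delta$ and $s$. With probability tending to one, every sample reached by at most $s$ successive deletions of $\delta$-heavy points has $\Delta\le\delta$.

Suppose that $\mathbb P(\max|a_{ij}|\ge\epsilon)\ge\epsilon$ along a subsequence. Fix $\delta$ and $s>\delta^{-1}\log(4/\epsilon^2)$. For large $N$ there is a realization with the property above and, after relabeling, $|a_{12}|\ge\epsilon$. Successively delete $\delta$-heavy points other than $1$ and $2$.

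Let $z'$ be the sample after $t\le s$ deletions. By Lemma 12(i), $W(z')\le(1-\delta)^tW$, while the $(1,2)$ entry of its centered kernel matrix has modulus at least $\epsilon\sqrt W/2$. So the procedure stops after fewer than $s$ steps.

Letting $\delta\to0$, we obtain deterministic matrices $B$ with
$$
\|B\|=1,\qquad|b_{12}|\ge\epsilon/2,\qquad\max_{j>2}r_j(B)\to0,\qquad Q(B)\to^d\mathcal N(0,1).
$$
Given $(\xi_1,\xi_2)$, the variable $Q(B)-b_{12}\xi_1\xi_2$ has the form covered by Lemma 11. Each of the four values of $(\xi_1,\xi_2)$ has probability bounded below. The exponential tails in Lemma 11 are therefore excluded.

Along a subsequence, the limit is thus a mixture of four possibly degenerate normal laws, with positive weights and nonzero means. Distinct functions $t\mapsto e^{at+bt^2}$ are linearly independent, so this mixture is not $\mathcal N(0,1)$. This is a contradiction. ∎

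### A.6 Proofs of Theorems 2 and 3

Suppose that $\rho_0>0$ and that (N) and (M) hold, and put $\mu=\max|a_{ij}|$. As in A.4, $\mathbb E\kappa(A)\to0$. In the notation of Lemma 9, $S\le\mu^2$ and $|D|\le\sqrt{S\Gamma}\le\sqrt2\mu$. So
$$
\kappa(A)=6u\Pi+24C_4(A)+O(\mu).
$$
Lemma 10 gives $C_4(A)\ge-C\sqrt\mu$. Therefore
$$
u\Pi\to^p0,\qquad C_4(A)\to^p0. \tag{7}
$$
If $\rho_0<1/2$, or if $\max r_i\to^p0$, then $\Pi\to^p0$. Hence $\operatorname{tr}A^4=2S+4\Pi+8C_4(A)\to^p0$, which gives (S).

**Theorem 2.** Sections A.2 and A.3 show that Assumption 1 and (S) are equivalent and imply (P) and (R). They also imply (M). Part (iii) is A.4, which also gives all the converses when $\rho_0=0$. When $\rho_0>0$, the converses in (i) and (ii) follow from A.5 and the preceding paragraph.

**Theorem 3.** Section A.5 shows that (a) implies (b), and (7) shows that (b) implies (c).

To prove that (c) implies (a), it suffices to treat deterministic matrices with $\|A\|=1$, $\mu\to0$ and $C_4(A)\to0$. Choose $I$ and $J$ as in the last part of Lemma 10. Then
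$$
\|A_{II}\|\to0,\qquad\max_{j\in J}r_j\to0,\qquad\|A_{JJ}\|_{op}\to0,\qquad\sum_{i<i'}\Sigma_{ii'}^2\to0.
$$
Discard $A_{II}$ and condition on $(\xi_i)_{i\in I}$. The linear coefficients $\ell_j=\sum_{i\in I}a_{ij}\xi_i$ are $O(\sqrt\mu)$. The conditional variance is $\|A_{JJ}\|^2+\sum_{i,i'}\Sigma_{ii'}\xi_i\xi_{i'}$. Its mean tends to one, and its variance is
$$
u\sum_i\Sigma_{ii}^2+4\sum_{i<i'}\Sigma_{ii'}^2\to0,
$$
because $u\to0$. Lemma 11 gives the normal limit. The last assertion of the theorem follows from Example 1. ∎

### A.7 Verification of Example 1

Let $H_{ij}=\langle Z_i,Z_j\rangle/(N\sqrt p)$, so that $\tilde{\mathbf K}=-2N\sqrt p\,\tilde H$. We have $\mathbb E|H\mathbf 1|^2=O(1)$, so centering is negligible by (2).

Let $I$ be the set of points with $\delta=1$, and let $J$ be its complement. The size $|I|$ converges in law to Poisson$(1)$. With probability tending to one, the spikes lie in distinct coordinates $l(i)$. Then $\|H_{II}\|\to^p0$. Up to an error of norm $o_p(1)$, the entries of $H_{IJ}$ are $\pm G_{j,l(i)}/\sqrt N$, so the rows of this block are asymptotically orthonormal.

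The inner product under $\mathcal N(0,I_p)$ satisfies Assumption 1. By A.3, $\|H_{JJ}\|^2\to^p1/2$ and $\|H_{JJ}\|_{op}\to^p0$. Thus (M) holds, and Lemma 10 gives $C_4(A)\to^p0$. But $W/(4N^2p)=1/2+|I|+o_p(1)$, so (R) fails. ∎

### A.8 Proof of Proposition 6

Center $Z$ and put
$$
q=p/\alpha,\qquad\mu=\operatorname{tr}\Sigma/p\asymp1,\qquad\theta_x=|x|^2/p,\qquad t=\langle x,y\rangle/p .
$$
Up to a constant factor, $k=F(\theta_x+\theta_y-2t)$. For all three kernels,
$$
|F'(s)|\le Cs^{-1/2},\qquad|F''(s)|\le Cs^{-3/2},\qquad F'(2\mu)\ge c.
$$

Group the coordinates into blocks of length $\alpha$. The odd blocks are mutually independent, and so are the even blocks. Rosenthal's inequality gives $\|t\|_3\le Cq^{-1/2}$. Moreover $\|t\|_2\ge cq^{-1/2}$, and $\|t\|_{op}=\|\Sigma\|_{op}/p\le C/q$.

Let $\psi(s)=\min(s^2,|s|^{3/2})$. Split each $z_j^2$ at a level $L$ and center both parts. The bounded parts contribute a variable with second moment at most $CL^2/q$ to $\theta_Z-\mu$. By the von Bahr–Esseen inequality, the other parts contribute a variable whose absolute moment of order $3/2$ is at most $\epsilon(L)q^{-1/2}$, where $\epsilon(L)\to0$. Thus
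$$
\mathbb E\psi(\theta_Z-\mu)=o(q^{-1/2}). \tag{8}
$$

With $f(x)=F(\theta_x+\mu)-F(2\mu)/2$, we have $k=f(x)+f(y)+h$, where $h=-2F'(2\mu)t+R_1+R_2$ and
$$
R_1=F(\theta_x+\theta_y-2t)-F(\theta_x+\theta_y)+2tF'(2\mu),\qquad R_2=\int_\mu^{\theta_x}\!\!\int_\mu^{\theta_y}F''(a+b)\,db\,da .
$$
Since $(a+b)^{-3/2}\le(ab)^{-3/4}$,
$$
|R_2|\le C\,|\theta_x^{1/4}-\mu^{1/4}|\,|\theta_y^{1/4}-\mu^{1/4}|.
$$
So $\|R_2\|_2\le C\,\mathbb E\psi(\theta_Z-\mu)$.

On $\{\theta_x+\theta_y\ge\mu/2\}$, we have $|R_1|\le|t|\Theta$ with $\Theta$ bounded and $\Theta\to^p0$. On the complement, $R_1$ is bounded, and the probability of the complement is at most $C\{\mathbb E\psi(\theta_Z-\mu)\}^2$. By Hölder's inequality and (8), $\|R_1+R_2\|_2=o(q^{-1/2})$.

It follows that $h^2/\sigma^2$ is uniformly integrable. So is its conditional expectation $v/\sigma^2$, and $\|h\|_{op}=o(\sigma)$. This is Assumption 1.

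For sharpness, take iid symmetric coordinates with $|z_j|=2\sqrt p$ with probability $p^{-3/2}$, and $|z_j|=1$ otherwise. Their third absolute moments are at most $9$. Let $k=-e^{-|x-y|^2/p}$ and $n/p\to\infty$. The preceding argument, with $O$ in place of $o$, gives $\|d\|_2\le\|h\|_2\le Cp^{-1/2}$.

Let $\mathcal B$ be the set where some coordinate is large, so that $P(\mathcal B)\sim p^{-1/2}$. Let $D$ be the distance between the Gaussian kernel mean embeddings of $P$ and $P(\cdot\mid\mathcal B)$. Evaluating both embeddings at the origin gives $D\ge e^{-1}-e^{-4}-o(1)$. Hence
$$
\|d\|_{op}\ge\frac{|\langle\mathbb I_{\mathcal B},d\,\mathbb I_{\mathcal B}\rangle|}{P(\mathcal B)}=P(\mathcal B)D^2\ge cp^{-1/2}.
$$
Since $|d|\le2$ and $n\|d\|_2^2\to\infty$, part 2 of Assumption 1 holds for $d$. Proposition 5 shows that (N) fails. ∎

### A.9 Proof of Proposition 7

Let $\Psi(t)=\mathbb P(|Z_1|>t)$, so that $\Lambda(t)=2\int_0^ts\Psi(s)^2ds$. Slow variation of $\Lambda$ is equivalent to $t^2\Psi(t)^2=o(\Lambda(t))$. One direction follows by integrating $\Lambda'/\Lambda$, and the other from $\Lambda(t)-\Lambda(t/2)\ge\frac34t^2\Psi(t)^2$.

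Put $w(x,y)=|x|+|y|-|x-y|$, so that $0\le w\le2\min(|x|,|y|)$. Partition $\mathbb R^p\setminus\{0\}$ into $c_p$ cones of angular diameter at most $\pi/3$. Within each cone, $w\ge\min(|x|,|y|)$.

*Sufficiency.* The hypothesis gives $\delta(t):=\sup_{s\le t}s\Psi(s)=o(\sqrt{\Lambda(t)})$. Choose $t=t_N\to\infty$ so that $N^2\Lambda(t)/t^2\to\infty$, slowly enough that $N\Psi(t)\to0$. Take $f(x)=|x|$ and $h=-w\,\mathbb I\{|x|\le t,|y|\le t\}$. Then part 1 of Assumption 1 holds. By the Cauchy–Schwarz inequality over the cones,
$$
\sigma^2\ge c_p^{-1}\int_0^t2s\{\Psi(s)-\Psi(t)\}^2ds\ge c\Lambda(t).
$$
Thus $|h|\le2t=o(N\sigma)$ and $v\le8t\delta(t)=o(N\sigma^2)$, which gives part 2.

Finally, $|h|\le2\int_0^t\mathbb I\{s<|x|\}\mathbb I\{s<|y|\}\,ds$. The integral here defines an operator with the same norm as the kernel $\Psi(s\vee s')$ on $L^2(0,t)$. This kernel is at most $\delta(t)/(s\vee s')$. Schur's test with the weight $s^{-1/2}$ gives $\|h\|_{op}\le8\delta(t)=o(\sigma)$.

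*Necessity.* If $\Lambda$ is bounded, the double centering of $-w$ is a fixed square-integrable kernel. Either it vanishes and $T=0$, or Proposition 5 applies. In both cases (N) fails.

Otherwise, suppose that $t^2\Psi(t)^2\ge c\Lambda(t)$ along a sequence $t\to\infty$, and take $N=\lceil1/\Psi(t)\rceil$. The number of sample points with norm above $t$ is $O_p(1)$. With probability bounded below, two of them share a cone, which gives an entry $w\ge t$. The sum of $w^2$ over pairs with at least one point of norm at most $t$ is $O_p(N^2\Lambda(t))=O_p(t^2)$.

So, with probability bounded below, one entry of $H=(w(Z_i,Z_j))_{i\ne j}$ is at least a fixed fraction of $\|H\|$. Centering does not increase the norm. By the Gram matrix used for (2), it changes each entry by $O(N^{-1/2}\|H\|)$. Thus (M) fails, and (P) fails by A.5. ∎

## Appendix B. Auxiliary Results

**Lemma 8.** *Let $Y_i$ be independent, and let $w_{ij}=w_{ji}\in[0,\alpha]$ be a function of $(Y_i,Y_j)$. Suppose that $\sum_{j\ne i}\mathbb E[w_{ij}\mid Y_i]\le\beta$ for all $i$. Then $U=\sum_{i<j}w_{ij}$, with mean $\mu$, satisfies*
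$$
\operatorname{Var}U\le(\alpha+2\beta)\mu,\qquad\mathbb EU^q\le\prod_{s=0}^{q-1}(\mu+2s\beta+2s^2\alpha)\quad(q=1,2,\dots).
$$

*Proof.* A product of $s$ summands involves at most $2s$ variables. Condition on these. The pairs in $U$ that contain none, one or two of them contribute at most $\mu$, $2s\beta$ and $\binom{2s}2\alpha$ to the conditional mean. Induct on $s$. The case $s=1$ gives the variance bound. ∎

**Lemma 9.** *For a deterministic $B$, let $c_{ij}=(B^2)_{ij}$ and*
$$
S=\sum_{i<j}b_{ij}^4,\qquad D=\sum_{i<j}b_{ij}^2c_{ij},\qquad\Gamma=\sum_{i<j}c_{ij}^2 .
$$
*Let $\Pi$ be the sum of $b_e^2b_{e'}^2$ over unordered pairs of adjacent edges. Write $C_4=C_4(B)$.*

*(i) $\kappa(B)=\{(1+u)^2-3\}S+6u(\Pi+2D)+24C_4$.*

*(ii) $|\kappa(B)|\le C\|B\|^2\{\max b_{ij}^2/\rho^2+\max r_i(B)/\rho+\|B\|_{op}^2\}$.*

*(iii) If $u\ge u_0>2$, then $\kappa(B)\ge c(u_0)\{\rho^{-1}\sum_ir_i(B)^2+\operatorname{tr}B^4\}$.*

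*(iv) If $\|B\|\le1$, and all $|b_{ij}|$ and $r_i(B)$ are at most $L\rho$, then $\mathbb EQ(B)^8\le C(L)$.*

*Proof.* The multigraphs contributing to $\mathbb EQ(B)^4$ are a quadruple edge, two double edges, a triangle with one double edge, and a four-cycle. Their multiplicities are $1$, $6$, $12$ and $24$, which gives (i). Direct expansion also gives
$$
\sum_ir_i(B)^2=2S+2\Pi,\qquad\Gamma=\Pi+4C_4,\qquad\operatorname{tr}B^4=\sum_ir_i(B)^2+2\Gamma. \tag{9}
$$
Part (ii) follows from (9), $u\le1/\rho$ and $2u|D|\le u^2S+\Gamma$.

For (iii), use (9) to rewrite (i) as
$$
\kappa(B)=\{(1+u)^2-9\}S+6(u-1)(\Pi+2D)+6\sum_{i<j}(c_{ij}+b_{ij}^2)^2,
$$
and observe that
$$
\Pi+2D=\sum_{i<j<l}(b_{ij}b_{jl}+b_{jl}b_{li}+b_{li}b_{ij})^2\ge0 .
$$
For $u\ge u_0$ all three terms in $\kappa(B)$ are nonnegative. So $\kappa(B)$ bounds, up to constants, $u^2S$, then $\Gamma$, then $u|D|$, and then $u\Pi$. Also $u\ge c/\rho$ in this range. Now use (9).

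For (iv), let $\zeta_i=\xi_i-\xi_i'$, where $\xi'$ is an independent copy of $\xi$. Jensen's inequality gives $\mathbb EQ(B)^8\le\mathbb E(\sum_{i<j}b_{ij}\zeta_i\zeta_j)^8$. Bonami's inequality gives $\|g\|_8\le7\|g\|_2$ for a quadratic form $g$ in independent signs. Applied conditionally on the $|\zeta_i|$, it bounds the last expectation by $7^8\,\mathbb E(\sum_{i<j}b_{ij}^2\zeta_i^2\zeta_j^2)^4$. Since $\zeta_i^2\le2/\rho$ and $\mathbb E\zeta_i^2=2$, Lemma 8 applies with $\alpha=4L^2$, $\beta=4L$ and $\mu\le4$. ∎

**Lemma 10.** *Let $\|B\|\le1$, partition the indices into $I$ and $J$, and put $\Sigma=B_{IJ}B_{JI}$. Then*
$$
C_4(B)=\frac12\sum_{i<i'}\Sigma_{ii'}^2+\frac12\|B_{IJ}B_{JJ}\|_F^2+\frac18\operatorname{tr}B_{JJ}^4+O\Big(\|B_{II}\|+\max_{j\in J}r_j(B)\Big).
$$
*Let $\mu=\max|b_{ij}|>0$. If $I$ consists of the $\lfloor\mu^{-1/2}\rfloor$ largest rows, or all rows if there are fewer, then both error terms are $O(\sqrt\mu)$.*

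*Proof.* By (9), $8C_4=\operatorname{tr}B^4-2\sum_ir_i(B)^2+2S$. This is Lipschitz on the unit ball, so we may set $B_{II}=0$. Block multiplication then gives
$$
\operatorname{tr}B^4=2\operatorname{tr}\Sigma^2+4\|B_{IJ}B_{JJ}\|_F^2+\operatorname{tr}B_{JJ}^4.
$$
Moreover $\Sigma_{ii}=r_i(B)$ and $S\le\sum_{j\in J}r_j(B)^2\le2\max_{j\in J}r_j(B)$. This proves the formula. For the last assertion, use $\|B_{II}\|\le|I|\mu$ and $\max_{j\in J}r_j(B)\le2/(|I|+1)$. ∎

**Lemma 11.** *Let $\rho_0>0$ and $F=\sum_j\ell_j\xi_j+Q(B)$, with deterministic coefficients. Suppose that $\operatorname{Var}F\to s^2<\infty$ and $\max_j\{\ell_j^2+r_j(B)\}\to0$.*

*If $\|B\|_{op}\to0$, then $F\to^d\mathcal N(0,s^2)$. If $\liminf\|B\|_{op}>0$, then every limit law puts mass at least $e^{-Cx}$ outside $[-x,x]$ for all large $x$.*

*Proof.* The case $s=0$ is trivial. Otherwise we use Theorem 2.1 of Mossel, O'Donnell and Oleszkiewicz (2010). It applies to a multilinear polynomial of fixed degree and unit variance in independent standardized variables with bounded third absolute moments. Replacing the variables by standard normal ones changes the distribution function by an amount that tends to zero with the largest influence.

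Here the influences are $\ell_j^2+r_j(B)$. After the replacement and a diagonalization, $F$ becomes
$$
\sum_i\{\beta_iG_i+\lambda_i(G_i^2-1)/2\},
$$
where the $\lambda_i$ are the eigenvalues of $B$. The $i$th term has characteristic function
$$
(1-\mathrm it\lambda_i)^{-1/2}\exp\Big\{-\frac{\mathrm it\lambda_i}2-\frac{t^2\beta_i^2}{2(1-\mathrm it\lambda_i)}\Big\},
$$
which gives the first assertion. For the second, the term with the largest $|\lambda_i|$ has such a tail, and it is independent of the remaining sum, which is tight. ∎

**Lemma 12 (deletion).** *Write $z^{-U}$ for a sample $z$ with the index set $U$ removed.*

*(i) Let $z$ have size $M$, with $W(z)>0$, $A=A(z)$ and $1\le|U|\le(M-2)/2$. Let $A^U$ be the centered restriction of $A$ to $U^c$, padded with zeros. Then*
$$
\max_{i\in U}r_i\le1-\frac{W(z^{-U})}{W(z)}=\|A-A^U\|^2\le2\sum_{i\in U}r_i .
$$
*The matrix $A^U$ differs from the uncentered restriction by at most $\{2|U|/(M-|U|-2)\}^{1/2}$ in norm.*

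*(ii) Let $Z=(Z_1,\dots,Z_M)$ be iid with $M\ge5$, and let $E$ be a permutation-invariant event for samples of size $M-1$. Then*
$$
\mathbb P\big(Z^{-i}\in E\text{ for some }\delta\text{-heavy }i\big)\le6\,\delta^{-1}\,\mathbb P(Z^{-M}\in E)^{1/2}.
$$

*Proof.* (i) The matrix $A^U$ is an orthogonal projection of $A$, and $W(z^{-U})=W(z)\|A^U\|^2$. Restriction removes a squared norm between $\max_Ur_i$ and $\sum_Ur_i$. The restricted matrix has row sums $-\sum_{i\in U}a_{ij}$. By (2), centering removes at most a further $|U|\sum_Ur_i/(M-|U|-2)$. Both assertions follow.

(ii) Put $\pi=M\,\mathbb P(M\text{ is }\delta\text{-heavy}\mid Z^{-M})$. By a union bound, the probability in question is at most $\mathbb E[\pi;Z^{-M}\in E]$. By the Cauchy–Schwarz inequality it suffices to show that $\mathbb E\pi^2\le32/\delta^2$.

In a sample $z$ of size $M+1$, call an ordered pair $(i,j)$ *good* if $i$ is $\delta$-heavy in $z^{-j}$ and $j$ is $\delta$-heavy in $z^{-i}$. Then
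$$
\mathbb E\pi^2=M^2\,\mathbb P\big((M,M+1)\text{ is good}\big),
$$
which by exchangeability is at most the expected number of good pairs.

For a good pair, (i) gives $W(z^{-\{i,j\}})\le(1-\delta)W(z)$, and then $r_i+r_j\ge\delta/2$ in $z$. So one index of the pair is among the at most $8/\delta$ indices that are $\delta/4$-heavy in $z$. Given that index, there are at most $2/\delta$ choices for the other. Counting both orders gives at most $32/\delta^2$ good pairs. ∎

## References

Bhattacharya, B. B., Das, S., Mukherjee, S. and Mukherjee, S. (2022). Fluctuations of quadratic chaos. arXiv:2203.02850.

Chakraborty, S. and Zhang, X. (2021). A new framework for distance and kernel-based metrics in high dimensions. *Electron. J. Stat.* 15.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* 75.

Döbler, C. and Krokowski, K. (2019). On the fourth moment condition for Rademacher chaos. *Ann. Inst. Henri Poincaré Probab. Stat.* 55.

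Gao, H. and Shao, X. (2023). Two sample testing in high dimension via maximum mean discrepancy. *J. Mach. Learn. Res.* 24; arXiv:2109.14913.

Giné, E., Götze, F. and Mason, D. M. (1997). When is the Student t-statistic asymptotically standard normal? *Ann. Probab.* 25.

Gretton, A., Borgwardt, K. M., Rasch, M. J., Schölkopf, B. and Smola, A. (2012). A kernel two-sample test. *J. Mach. Learn. Res.* 13.

Hájek, J. (1960). Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* 5.

Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* 14.

Huang, K. H., Liu, X., Duncan, A. B. and Gandy, A. (2023). A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing. arXiv:2302.05686.

Jammalamadaka, S. R. and Janson, S. (1986). Limit theorems for a triangular scheme of U-statistics with applications to inter-point distances. *Ann. Probab.* 14.

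Le Minh, T. (2026). Uniform inference for U-statistics of exchangeable arrays under degeneracy. arXiv:2611.11388.

Li, X., Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Necessary and sufficient conditions for the self-normalized central limit theorem for independent triangular arrays. arXiv:2611.08137.

Liu, C., Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Berry–Esseen bounds for degenerate U-statistics. arXiv:2612.30656.

Mason, D. M. (2005). The asymptotic distribution of self-normalized triangular arrays. *J. Theoret. Probab.* 18.

Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171.

Nourdin, I., Peccati, G., Poly, G. and Simone, R. (2016). Classical and free fourth moment theorems: universality and thresholds. *J. Theoret. Probab.* 29.

Székely, G. J. and Rizzo, M. L. (2004). Testing for equal distributions in high dimension. *InterStat* 5.

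Székely, G. J. and Rizzo, M. L. (2014). Partial distance correlation with methods for dissimilarities. *Ann. Statist.* 42.

Wei, A., Jalali, M. and Sutherland, D. J. (2025). Maximum mean discrepancy with unequal sample sizes via generalized U-statistics. arXiv:2512.13997.

Yan, J. and Zhang, X. (2023). Kernel two-sample tests in high dimensions: interplay between moment discrepancy and dimension-and-sample orders. *Biometrika* 110.

Zhu, C. and Shao, X. (2021). Interpoint distance based two sample tests in high dimension. *Bernoulli* 27.
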